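\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{A negative answer to the Duffus--\L uczak--R\"odl problem\\ for Maker-Breaker and Walker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct graphs of arbitrarily large chromatic number on which Breaker, claiming two edges per move, keeps Maker's graph 3-colorable. We do the same for the game played on vertices. This answers in the negative a problem going back to Duffus, \L uczak and R\"odl (1998). In the Walker-Breaker game on the same graphs, one edge per move is enough for Breaker.
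\end{abstract}

\section{Introduction}
Biased Maker-Breaker games go back to Chv\'atal and Erd\H{o}s \cite{CE}. In the $1:\beta$ game on a graph $G$, the two players alternately take free edges of $G$, Maker one at a time and Breaker $\beta$ at a time. Maker moves first and wants her graph to have some given property. The book of Beck \cite{Beck} is a general reference.

Espig, Frieze, Krivelevich and Pegden \cite{EFKP} introduced the \emph{Walker-Breaker game}. Here Maker is replaced by Walker, who stands at a vertex, moves along an incident edge not owned by Breaker, and owns every edge she has traversed. They found that a second edge per move can be worth a great deal to Breaker. If Walker may not revisit vertices of $K_n$, it raises the number of vertices she misses from $2$ to $\Theta(\log n)$, because Breaker can use his spare moves to seal off one vertex after another. They also asked which subgraphs Walker is able to build, and this has since been studied on complete graphs \cite{CT} and on random graphs \cite{CGM}.

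On an arbitrary board, a basic question of this kind has been open even for Maker: can she hold on to a large chromatic number? The problem is due to Duffus, \L uczak and R\"odl \cite{DLR}. We state it as it appears in \cite{FGK}.

\begin{question}
Given positive integers $k$ and $\beta$, is there a $K$ such that on every graph $G$ with $\chi(G)>K$, Maker can build a graph that is not $k$-colorable in the $1:\beta$ game?
\end{question}

The same is asked for the game in which the players claim vertices, and Maker's graph is the subgraph induced by her vertices.

For $\beta=1$ the answer is yes: by strategy stealing, Maker can claim the edges of a graph with chromatic number at least $\sqrt{\chi(G)}$. For $\beta\geq2$ and $k\geq 2$, only partial results were known. Alon, Hefetz and Krivelevich \cite{AHK} showed that Maker wins if $\chi(G)$ is at least a suitable multiple of $\log|V(G)|$, and also if the chromatic number of $G$ is large in a robust sense. Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer \cite{FGK} settled the case $k=2$ for graphs of linear minimum degree.

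We show that the answer is no, for every $\beta\geq 2$ and every $k\geq 3$. Call a graph \emph{$C_q$-colorable} if it has a homomorphism to the cycle of length $q$. Such a graph is 3-colorable.

\begin{theorem}\label{t.edge}
For every $K$ and every odd $q\geq3$ there is a finite graph $G$ with $\chi(G)>K$ such that, in the $1:2$ Maker-Breaker game on the edges of $G$, Breaker can keep Maker's graph $C_q$-colorable.
\end{theorem}

\noindent The vertex game has the same outcome:

\begin{theorem}\label{t.vertex}
For every $K$ and every odd $q\geq3$ there is a finite graph $G$ with $\chi(G)>K$ such that, in the $1:2$ Maker-Breaker game on the vertices of $G$, Breaker can keep Maker's graph $C_q$-colorable.
\end{theorem}

\noindent Walker cannot steal Breaker's strategy, and against her he needs no bias at all:

\begin{theorem}\label{t.walker}
For every $K$ and every odd $q\geq3$ there is a finite graph $G$ with $\chi(G)>K$ such that, in the $1:1$ Walker-Breaker game on $G$, Breaker can keep Walker's graph $C_q$-colorable, wherever she starts.
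\end{theorem}

The case $k=2$ of the Question, in which Maker only wants an odd cycle, is singled out in \cite{DLR} for the vertex game. We do not decide it. It is the only case that remains.

Breaker's strategy is to play many nested copies of the Box Game of \cite{CE}. We claim no novelty for this idea; to our knowledge, the failure of the analogous statement for general hypergraphs goes back to \cite{DLR}. The difficulty is to find a \emph{graph} whose chromatic number is large but is destroyed by the few small regions that Breaker seals off. For this we borrow from the hardness theory of approximate coloring. Reading a short list of coordinates from a coloring of a graph power comes from Dinur, Mossel and Regev \cite{DMR} and Dinur, Friedgut and Regev \cite{DFR}. The use of many layers follows Dinur, Regev and Smyth \cite{DRS}. As far as we know, the idea of adding circle-valued noise in several layers, and analyzing it with a junta theorem for Lipschitz functions and a Ramsey argument, is due to the recent hardness proof \cite{OAI}. We use no result from these papers. Apart from classical facts, our one outside ingredient is a theorem of Austin \cite{Au}, stated as Lemma \ref{l.junta}.

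\subsection{Some notation}
We write $[n]=\{1,\dots,n\}$ and $\TT=\RR/\mathbb Z$. For $x\in\TT$, $\norm{x}$ is the distance from $x$ to $0$. For odd $q$ we identify $C_q$ with the graph on $\{0,\frac1q,\dots,\frac{q-1}{q}\}\subset\TT$ in which two points are adjacent if their distance is $\frac{q-1}{2q}$, the largest possible.

A cube $[0,1]^n$ always carries the uniform probability measure and the maximum metric. Thus $\norm{F}_1=\E|F|$, and $F$ is \emph{$L$-Lipschitz} if $|F(s)-F(s')|\leq L\max_j|s_j-s'_j|$.

The points of a rooted tree $T$ are called \emph{nodes}, to distinguish them from the vertices of $G$. The subtree consisting of a node $u$ and its descendants is $T_u$. The root is at the top.

\section{Proof of Theorem \ref{t.edge}}
We define a graph $G=G(q,d)$ for each $d\geq1$. We then show that Breaker succeeds on all of these graphs, and that $\chi(G)>K$ for a suitable $d$.

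\subsection{The graph}
Let $T$ be a rooted tree whose leaves are at depth $d$, and in which each node of depth $j<d$ has $N_j\geq2$ children. The numbers $N_j$ are specified below.

A \emph{pruning} of $T_v$ is a map $h$ that assigns to each non-leaf node of $T_v$ one of its children. The selected children are the \emph{holes} of $h$. We say that $h$ \emph{spares} a node $u\in T_v$ if the path from $v$ to $u$, including $u$, contains no hole. Let $H_v$ be the set of prunings of $T_v$, and let $H$ be the set of prunings of $T$. Every node is spared by some $h\in H$.

For $h\in H$, the \emph{view of $h$ from $u$} is
\begin{itemize}
\item the restriction of $h$ to $T_u$, if $h$ spares $u$;
\item the highest hole on the path from the root to $u$, otherwise.
\end{itemize}
A function on $H$ is \emph{$u$-local} if its value at $h$ depends only on the view of $h$ from $u$.

The vertices of $G$ are the pairs $(u,f)$, where $u$ is a node and $f:H\to V(C_q)$ is $u$-local. Two vertices can be adjacent only if their nodes are equal or one is a descendant of the other. For $u\in T_v$, we join $(v,f)$ and $(u,g)$ if and only if
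\begin{equation}\label{e.edge}
f(h)\text{ and }g(h)\text{ are adjacent in }C_q\text{ for every $h\in H$ that spares }v.
\end{equation}
We say that this edge \emph{belongs to} the upper node $v$. There are no loops, since some $h$ spares $v$.

Let $G_u$ be the subgraph induced by the vertices whose nodes lie in $T_u$. Its edges are exactly those that belong to nodes of $T_u$. There are at most $|H_u|+d$ views from any node of $T_u$. So if $u$ has depth $j$, then $G_u$ has at most
\[
M_j=\left(|T_u|\,q^{|H_u|+d}\right)^2
\]
edges. This number is determined by $q$, $d$ and $N_j,\dots,N_{d-1}$. We may therefore complete the definition from the leaves upwards, by setting
\[
N_{j-1}=3^{M_j}+2\qquad\text{for }j=d,d-1,\dots,1.
\]

\subsection{Upper bound}
Breaker's aim is to bring about the following situation.

\begin{claim}\label{c.holes}
Let $\Gamma$ be a subgraph of $G$. Suppose that every non-leaf node has a child $u$ such that $\Gamma$ contains no edge of $G_u$. Then $\Gamma$ is $C_q$-colorable.
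\end{claim}
\begin{proof}
Let $h\in H$ select such a child at every non-leaf node. An edge of $\Gamma$ that belongs to $v$ lies in $G_u$ for every $u$ on the path from the root to $v$. So none of these nodes is a hole, and $h$ spares $v$. By \eqref{e.edge}, the map $(u,f)\mapsto f(h)$ is a homomorphism from $\Gamma$ to $C_q$.
\end{proof}

\subsubsection{Box Game}
We use the following version of the game from \cite{CE}. There are $3^M+2$ disjoint boxes, each with at most $M$ elements. An opponent \emph{touches} previously untouched boxes one at a time, and may stop at any point. After every touch \emph{except the first}, Breaker may claim two elements from untouched boxes.

\begin{lemma}\label{l.box}
Breaker can ensure that some box is never touched, or is completely claimed by him before it is touched.
\end{lemma}
\begin{proof}
Breaker plays in stages $i=0,1,\dots,M-1$. At the start of stage $i$ it is his turn, and he has a list of $3^{M-i}$ untouched boxes, each with at most $M-i$ unclaimed elements. This holds for $i=0$ after the second touch.

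Stage $i$ lasts $n=3^{M-i-1}$ rounds. In each round Breaker \emph{treats} two untouched boxes of the list that he has not yet treated in this stage, by claiming one new element from each, if there is one. The opponent then touches a box. A round uses up at most three of the $3n$ boxes on the list, so Breaker can always proceed. At the end of the stage at least $2n-n=n$ treated boxes are untouched, and $n$ of them form the next list.

After the last stage, there is an untouched box with no unclaimed element. If the opponent stops earlier, some box remains untouched.
\end{proof}

\subsubsection{Breaker's strategy}\label{s.strategy}
Breaker runs one Box Game for each non-leaf node $v$. Its boxes are the edge sets of the graphs $G_u$, where $u$ is a child of $v$. The numbers $N_j$ were chosen so that Lemma \ref{l.box} applies. A node $u$, and its box, count as touched once Maker owns an edge of $G_u$.

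Every ancestor of a touched node is touched. So when Maker claims an edge belonging to a node $w$, the newly touched nodes form a final segment, possibly empty, of the path from the root to $w$. Each of these nodes, other than the highest, has a parent that was untouched before the move. It is therefore the first box to be touched in its parent's game. It follows that
\begin{equation}\label{e.one}
\text{after each move, at most one Box Game calls for a reply.}
\end{equation}
Breaker uses his two edges to make this reply. The required edges lie in untouched boxes, so they are not Maker's. If he already owns one of them, or if no reply is needed, he takes arbitrary free edges instead. By Lemma \ref{l.box}, Maker's final graph satisfies the hypothesis of Claim \ref{c.holes}, and so it is $C_q$-colorable.

\subsection{Lower bound}
Fix $q$ and $K$. We show that $\chi(G(q,d))>K$ for some $d$.

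Informally, the natural way to color $(v,f)$ is to evaluate $f$ at a few prunings that spare $v$. But below $v$ there is a node that none of these prunings spares, so a coloring must keep switching to new prunings as we descend. We descend in very small steps, along which a bounded number of colors leaves no room to switch. The steps are indexed by words.

Let $W(m,\ell)$ be the set of words $t\in\{0,1,\dots,m\}^\ell$ in which the letter $m$ occurs at least twice. Let $p(t)$ be the position of the second $m$. If $m\geq1$, let $a(t)<b(t)$ be the positions of the first two nonzero letters, and note that $b(t)\leq p(t)$. Two words $t,t'$ are \emph{neighbors} if
\begin{itemize}
\item $\sum_j|t_j-t'_j|\leq2$, and
\item the increasing lists of the positions of their nonzero letters have the same length and differ in at most one term.
\end{itemize}

\begin{lemma}\label{l.words}
For all $m\geq0$ and $C\geq1$ there is an $\ell=\ell(m,C)$ with the following property. If each word of $W(m,\ell)$ is given one of $C$ labels, then there are words $t^0,t^1,\dots,t^k\in W(m,\ell)$, all with the same label, such that consecutive words are neighbors and $t^k_j=0$ for all $j\leq p(t^0)$.
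\end{lemma}

The next lemma is the case $X=[0,1]$ of \cite[Theorem 1.1]{Au}.

\begin{lemma}[Austin]\label{l.junta}
For every $\varepsilon>0$ there is an integer $J(\varepsilon)\geq1$ with the following property. For every $n$ and every 1-Lipschitz $F:[0,1]^n\to\RR$, there is a set $S\subseteq[n]$ with $|S|\leq J(\varepsilon)$ such that $\norm{F-\E(F\mid s_j,\,j\in S)}_1\leq\varepsilon$.
\end{lemma}

Let $\E_jF$ be the function obtained from $F$ by averaging over the $j$th coordinate. The \emph{influence} of this coordinate is $I_j(F)=\norm{F-\E_jF}_1$.

\begin{lemma}\label{l.infl}
Let $F,F'$ be integrable functions on $[0,1]^n$, and let $\sigma>0$.
\begin{enumerate}[(i)]
\item $|I_j(F)-I_j(F')|\leq2\norm{F-F'}_1$.
\item If $F$ is 1-Lipschitz, then $\sum_jI_j(F)\leq1$.
\item If $F$ is 1-Lipschitz and $\norm{F-\E F}_1\geq2\sigma$, then $I_j(F)\geq\sigma/J(\sigma)$ for some $j$.
\end{enumerate}
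\end{lemma}
\begin{proof}
Part (i) holds because $\E_j$ does not increase the $L^1$ norm.

For (ii), a Lipschitz function $\varphi$ on $[0,1]$ differs from its mean by at most $\int|\varphi'|$, so $I_j(F)\leq\E|\partial_jF|$. Also $F$ is differentiable almost everywhere, and $\sum_j|\partial_jF|\leq1$ at every interior point of differentiability.

For (iii), take $S$ from Lemma \ref{l.junta} with $\varepsilon=\sigma$. Let $\bar F$ be $F$ averaged over all the coordinates in $S$, so that $\E(\bar F\mid s_j,\,j\in S)=\E F$. Then
\[
\sigma\leq\norm{\E(F\mid s_j,\,j\in S)-\E F}_1\leq\norm{F-\bar F}_1\leq\sum_{j\in S}I_j(F),
\]
where the last step follows by averaging over one coordinate at a time.
\end{proof}

We now choose our constants, in the following order:
\begin{gather*}
\sigma=\frac1{8qK},\qquad\gamma=\frac{\sigma}{2J(\sigma)},\qquad r=\left\lfloor\frac K\gamma\right\rfloor+1,\qquad m=\left\lfloor\frac{10r}{\gamma}\right\rfloor+1,\\
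\ell=\ell\big(m,r(m+1)^K\big),\qquad\eta=\frac{\gamma}{4K\ell(m+1)^\ell},\qquad B=K(m+1)^\ell J(\eta/\ell),\qquad d=\ell B.
\end{gather*}
All of them depend only on $q$ and $K$. Let $W=W(m,\ell)$ and $G=G(q,d)$. The graph enters the argument through the following claim.

\begin{claim}\label{c.main}
Suppose that $G$ has a proper $K$-coloring. Then there are 1-Lipschitz functions $F_{t,i}:[0,1]^\ell\to[0,\frac12]$, for $t\in W$ and $i\in[K]$, with these properties.
\begin{enumerate}[(a)]
\item For each $t$ there is an $i$ with $\norm{F_{t,i}-\E F_{t,i}}_1\geq2\sigma$.
\item If $t,t'$ are neighbors and $i\in[K]$, then either $F_{t,i}\leq F_{t',i}+2/m$ everywhere, or $F_{t',i}\leq F_{t,i}+2/m$ everywhere.
\item $I_j(F_{t,i})<\gamma$ whenever $j<a(t)$ or $j>p(t)$.
\end{enumerate}
\end{claim}

We postpone the proofs of Lemma \ref{l.words} and Claim \ref{c.main}, and first deduce that $\chi(G)>K$.

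Suppose that $G$ has a proper $K$-coloring, and put $\mu_t(j)=\max_iI_j(F_{t,i})$. By Lemma \ref{l.infl}(ii) we have $\sum_j\mu_t(j)\leq K$, so fewer than $r$ positions $j$ have $\mu_t(j)\geq\gamma$. Divide $[\gamma,2\gamma)$ into $r$ half-open intervals of length $\gamma/r$. For each $t$ we can choose one of these intervals, $Q_t$, that contains none of the numbers $\mu_t(j)$. Let
\[
S(t)=\{j\in[\ell]:\mu_t(j)\text{ lies above }Q_t\}.
\]
By (a) and Lemma \ref{l.infl}(iii), some $\mu_t(j)$ is at least $2\gamma$. Together with (c), this gives
\begin{equation}\label{e.S}
\emptyset\neq S(t)\subseteq\{a(t),\dots,p(t)\}.
\end{equation}

Label $t$ by the interval $Q_t$ and the $K$ integers $\lfloor m\,\E F_{t,i}\rfloor$. There are at most $r(m+1)^K$ labels. Let $t,t'$ be neighbors with the same label, and fix $i$. By (b), one of the two functions $D=\pm(F_{t,i}-F_{t',i})$ is at most $2/m$ everywhere. Also $|\E D|\leq1/m$. Hence
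\[
\norm{D}_1=2\,\E\max(D,0)-\E D\leq\frac5m.
\]
By Lemma \ref{l.infl}(i), $|\mu_t(j)-\mu_{t'}(j)|\leq10/m<\gamma/r$ for every $j$. So $\mu_t(j)$ and $\mu_{t'}(j)$ lie on the same side of $Q_t=Q_{t'}$, and $S(t)=S(t')$.

For the words given by Lemma \ref{l.words} we therefore have $S(t^0)=S(t^k)$. But $p(t^0)<a(t^k)$, which contradicts \eqref{e.S}. Thus $\chi(G)>K$.

\subsubsection{Sliding words}
\begin{proof}[Proof of Lemma \ref{l.words}]
We use induction on $m$. For $m=0$, take $\ell=2$, $k=0$ and $t^0=(0,0)$.

Let $m\geq1$ and $n=\ell(m-1,C)$. For $z\in W(m-1,n)$ and an $n$-element set $A\subseteq[\ell]$, let $z[A]\in W(m,\ell)$ be the word that has the letters $z_1+1,\dots,z_n+1$, in this order, at the positions in $A$, and zeros elsewhere. Assign to $A$ the function that maps each $z$ to the label of $z[A]$. The number of possible functions does not depend on $\ell$. By Ramsey's theorem, if $\ell$ is large enough then there are positions $i_1<\dots<i_{2n}$ such that, for $A\subseteq\{i_1,\dots,i_{2n}\}$, the label of $z[A]$ depends only on $z$.

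This defines a labeling of $W(m-1,n)$. Let $z^0,\dots,z^k$ be the words given by the induction hypothesis, let $p=p(z^0)$, and put
\[
A=\{i_1,\dots,i_p\}\cup\{i_{n+p+1},\dots,i_{2n}\}.
\]
Our sequence begins with $z^0[A],\dots,z^k[A]$. These words have the same label, consecutive ones are neighbors, and $p(z^0[A])=i_p$.

The word $z^k[A]$ has the letter $1$ at each of $i_1,\dots,i_p$. For $e=p,p-1,\dots,1$ in turn, move the $1$ at position $i_e$ to position $i_{n+e}$. Each of these letters passes only over zeros. So each new word is a neighbor of the previous one, and has the form $z^k[A']$ with $A'\subseteq\{i_1,\dots,i_{2n}\}$. In particular the label does not change. The last word vanishes at all positions before $i_{n+1}$, and $i_{n+1}>i_p$.
\end{proof}

\subsubsection{Distances to the color classes}
We begin the proof of Claim \ref{c.main}. Fix a proper coloring of $G$ with colors in $[K]$. For a node $v$, a node $u\in T_v$, a color $i$ and a function $x:H\to\TT$, let
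\[
\rho_i^{v,u}(x)=\min_{(w,g)}\ \max_{h\text{ spares }v}\norm{x(h)-g(h)}.
\]
The minimum is over all vertices $(w,g)$ of color $i$ with $w\in T_u$, and is taken to be $\frac12$ if there are none. These functions have three properties.

\begin{enumerate}
\item[(R1)] $|\rho_i^{v,u}(x)-\rho_i^{v,u}(x')|\leq\max_{h\text{ spares }v}\norm{x(h)-x'(h)}$.
\item[(R2)] Moving $v$ down towards $u$ does not increase $\rho_i^{v,u}(x)$. Replacing $u$ by a descendant does not decrease it.
\item[(R3)] If $x$ is $u$-local, then $\rho_i^{v,u}(x+\frac12)-\rho_i^{v,u}(x)\geq\frac1{2q}$ for some color $i$.
\end{enumerate}

Property (R1) is the triangle inequality. In (R2), the first change shrinks the range of the maximum and the second shrinks the range of the minimum.

For (R3), round each value of $x$ to a nearest point of $V(C_q)$, breaking ties by a fixed rule. This gives a $u$-local function $f$. Let $i$ be the color of $(u,f)$, so that $\rho_i^{v,u}(x)\leq\frac1{2q}$. Suppose that $\rho_i^{v,u}(x+\frac12)<\frac1q$, and let $(w,g)$ attain the minimum. For every $h$ that spares $v$ we have
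\[
\norm{f(h)-g(h)}>\frac12-\frac1{2q}-\frac1q=\frac{q-3}{2q},
\]
so $f(h)$ and $g(h)$ are adjacent in $C_q$. Every $h$ that spares $u$ also spares $v$. By \eqref{e.edge}, the vertices $(u,f)$ and $(w,g)$ are adjacent, although both have color $i$. This contradiction proves (R3).

\subsubsection{The functions $F_{t,i}$}
Let $v_1,\dots,v_\ell$ be a chain of nodes in which $v_1$ is the root and $v_{j+1}$ is a descendant of $v_j$, exactly $B$ levels lower. We choose the chain in Section \ref{s.chain}. Write $H_j=H_{v_j}$. For a pruning $h$, write $h_j$ for its restriction to $T_{v_j}$, and let $\lambda(h)$ be the largest $j$ such that $h$ spares $v_j$. We use this notation for $h\in H$ and, with indices $j\geq p$, for $h\in H_p$.

Let $\xi$ consist of a number $\xi_j(g)\in[0,1]$ for each $j\in[\ell]$ and $g\in H_j$. Let $s\in[0,1]^\ell$. For $t\in W$, with $a=a(t)$ and $b=b(t)$, define $x_t:H\to\TT$ by
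\begin{equation}\label{e.x}
x_t(h)=s_{\lambda(h)}+\sum_{j=b}^{\lambda(h)}\frac{t_j}{m}\,\xi_j(h_j)\pmod1,
\end{equation}
and put
\[
F^\xi_{t,i}(s)=\rho_i^{v_a,v_b}(x_t).
\]
By (R1), this is a 1-Lipschitz function of $s$. We check that (a), (b) and the first case of (c) hold for every chain and every $\xi$.

The function $x_t$ is $v_b$-local. Indeed, if $h$ spares $v_b$ then $h_b$ determines every term in \eqref{e.x}. If it does not, then the sum is empty, and $\lambda(h)$ is determined by the highest hole on the path to $v_b$. Let $s^*$ be obtained by adding $\frac12$ modulo $1$ to every coordinate of $s$. Replacing $s$ by $s^*$ replaces $x_t$ by $x_t+\frac12$, so (R3) gives
\[
\sum_{i=1}^K\big|F^\xi_{t,i}(s^*)-F^\xi_{t,i}(s)\big|\geq\frac1{2q}\qquad\text{for every }s.
\]
Some term of this sum has expectation at least $\frac1{2qK}=4\sigma$. As $s\mapsto s^*$ preserves the measure, that expectation is at most $2\|F^\xi_{t,i}-\E F^\xi_{t,i}\|_1$. This proves (a).

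Let $t,t'$ be neighbors. Then $a(t)=a(t')$ or $b(t)=b(t')$. By (R2), one of the two functions $\rho_i^{v_a,v_b}$ associated with $t$ and $t'$ is pointwise at most the other. Let $\hat t$ be $t$ with its first nonzero letter replaced by $0$; the coefficients in \eqref{e.x} are the numbers $\hat t_j/m$. If $a(t)=a(t')$, we get $\hat t$ and $\hat t'$ by erasing the same position. If $b(t)=b(t')$, we get them by erasing all positions before this common value. In either case $\sum_j|\hat t_j-\hat t'_j|\leq2$, and so $\norm{x_t(h)-x_{t'}(h)}\leq2/m$ for all $h$. Now (b) follows from (R1).

If $h$ spares $v_a$ then $\lambda(h)\geq a$. So by (R1), $F^\xi_{t,i}$ does not depend on $s_j$ for $j<a$, and these coordinates have influence $0$.

\subsubsection{Choosing the chain}\label{s.chain}
It remains to choose the chain and $\xi$ so that (c) also holds for $j>p(t)$. We choose the chain first, from the top down.

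Suppose that $v_1,\dots,v_p$ have been chosen, where $p<\ell$. Let $t\in W$ have $p(t)=p$, so that $a<b\leq p$ and $t_p=m$. Introduce a new variable $\zeta(g)\in[0,1]$ for each $g\in H_p$, and define $y_t:H\to\TT$ by
\[
y_t(h)=\begin{cases}
\zeta(h_p)+\sum_{j=b}^{p-1}\frac{t_j}m\,\xi_j(h_j)&\text{if $h$ spares }v_p,\\[4pt]
s_{\lambda(h)}+\sum_{j=b}^{\lambda(h)}\frac{t_j}m\,\xi_j(h_j)&\text{otherwise.}
\end{cases}
\]
In the second case $\lambda(h)<p$, so this definition uses only $v_1,\dots,v_p$. We regard
\[
\Phi_{t,i}=\rho_i^{v_a,v_b}(y_t)
\]
as a function on the cube whose coordinates are $s_1,\dots,s_{p-1}$ and the entries of $\xi_1,\dots,\xi_{p-1}$ and $\zeta$. Each $y_t(h)$ is a sum of at most $\ell$ of these coordinates, with coefficients in $[0,1]$. So $\Phi_{t,i}$ is $\ell$-Lipschitz, by (R1). Lemma \ref{l.junta} gives a function $\Psi_{t,i}$ of at most $J(\eta/\ell)$ coordinates such that
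\begin{equation}\label{e.approx}
\E|\Phi_{t,i}-\Psi_{t,i}|\leq\eta.
\end{equation}

Let $L_p$ be the set of those $g\in H_p$ for which $\zeta(g)$ is one of these coordinates, for some $i$ and some $t$ with $p(t)=p$. Then $|L_p|\leq K(m+1)^\ell J(\eta/\ell)=B$. Let $g^1,\dots,g^B\in H_p$ be a list that includes every member of $L_p$. Put $u_0=v_p$ and $u_e=g^e(u_{e-1})$ for $e=1,\dots,B$, and let $v_{p+1}=u_B$. The tree is deep enough for this, since $d=\ell B$. The node $u_e$ is a hole of $g^e$, and so
\begin{equation}\label{e.dead}
\text{no member of $L_p$ spares }v_{p+1}.
\end{equation}

Now let the whole chain be fixed in this way, and let all the coordinates of $\xi$ and $s$ be independent and uniform in $[0,1]$. For $t$ with $p(t)=p<\ell$, make the substitution
\[
\zeta(g)=\text{the fractional part of }\ \xi_p(g)+s_{\lambda(g)}+\sum_{j=p+1}^{\lambda(g)}\frac{t_j}m\,\xi_j(g_j).
\]
Since $t_p=m$, this turns $y_t$ into $x_t$, and so it turns $\Phi_{t,i}$ into $F^\xi_{t,i}(s)$.

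Conditional on $s$ and on all $\xi_j$ with $j\neq p$, the numbers $\zeta(g)$ are shifts modulo $1$ of the $\xi_p(g)$. They are therefore independent and uniform. So the arguments of $\Phi_{t,i}$ are still uniformly distributed on their cube, and \eqref{e.approx} remains valid.

By \eqref{e.dead}, every $g\in L_p$ has $\lambda(g)=p$, so that $\zeta(g)$ is the fractional part of $\xi_p(g)+s_p$. Hence the substitution turns $\Psi_{t,i}$ into a function of $(\xi,s)$ that does not involve any $s_j$ with $j>p$. Applying Lemma \ref{l.infl}(i) for each $\xi$ and averaging, we obtain
\[
\E_\xi\,I_j\big(F^\xi_{t,i}\big)\leq2\eta\qquad\text{for all }j>p(t).
\]
There are at most $K\ell(m+1)^\ell$ such triples $(t,i,j)$, so the sum of all these influences has expectation at most $\gamma/2$. Fix a $\xi$ for which the sum is less than $\gamma$, and let $F_{t,i}=F^\xi_{t,i}$. This gives (c), and finishes the proofs of Claim \ref{c.main} and Theorem \ref{t.edge}.

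\section{Proof of Theorem \ref{t.vertex}}
We use the arc graph of Harner and Entringer \cite{HE}. Take a graph $G$ from Theorem \ref{t.edge} with $\chi(G)>2^K$, and orient its edges arbitrarily. Let $G'$ be the graph whose vertices are these arcs, with $(x,y)$ adjacent to $(y,z)$ whenever both are arcs.

Suppose that $G'$ has a proper $K$-coloring. Assign to each vertex of $G$ the set of colors on the arcs leaving it. The color of an arc $(x,y)$ lies in the set of $x$ but not in the set of $y$. So this is a proper coloring of $G$ with at most $2^K$ colors, which is impossible. Hence $\chi(G')>K$.

The game on the vertices of $G'$ is the game on the edges of $G$. Breaker can therefore ensure that Maker's arcs form a $C_q$-colorable subgraph $\Gamma$ of $G$. The map $(x,y)\mapsto x$ is a homomorphism to $\Gamma$ from the subgraph of $G'$ induced by these arcs. So that subgraph is $C_q$-colorable too.

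\section{Proof of Theorem \ref{t.walker}}
We use the graph of Theorem \ref{t.edge} and the Box Games of Section \ref{s.strategy}. This time a node $u$, and its box, count as touched as soon as Walker has visited a vertex of $G_u$. She owns no edge of an untouched box. Her starting position makes only first touches. When she moves to a vertex $(w,f)$, the newly touched nodes again form a final segment of the path from the root to $w$, so \eqref{e.one} still holds.

Call a move of Walker \emph{urgent} if some Box Game calls for a reply to it. After an urgent move she stands at a vertex $(w,f)$, where $w$ has just been touched. No proper descendant of $w$ has been touched yet. If her next move leads to a vertex whose node is $w$ or an ancestor of $w$, it touches nothing new. Otherwise it leads to a vertex whose node is a proper descendant of $w$, and then it makes only first touches, all in the games of nodes of $T_w$. In both cases this move is not urgent, and it touches no box of the game that is waiting for a reply.

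Breaker can therefore claim one edge of his reply immediately after the urgent move, and the other on his next turn. By Lemma \ref{l.box}, every non-leaf node ends up with a child $u$ such that Walker owns no edge of $G_u$. Her graph is then $C_q$-colorable by Claim \ref{c.holes}.

\section{Further Questions}
We end with some problems that our construction leaves open.
\begin{itemize}
\item Can Maker build an odd cycle in the $1:2$ game on every graph of sufficiently large chromatic number? By Theorems \ref{t.edge} and \ref{t.vertex}, she cannot always build a graph that has no homomorphism to a given odd cycle.
\item How few vertices can the graph in Theorem \ref{t.edge} have? By \cite{AHK} it needs exponentially many in $K$, and our graphs are far larger than that.
\item Can the graph in Theorem \ref{t.edge} have large girth, or maximum degree bounded by a polynomial in $K$?
\item What happens if Maker claims two edges per move and Breaker claims three?
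\end{itemize}

\end{document}
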